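\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[An elementary count of distances]{An elementary count of the distances
in Artin--Schreier defect extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blaszczok and Kuhlmann have bounded the number of distances, modulo the value
group, that occur in the Artin--Schreier defect extensions of a valued field. We
give a short proof of their theorem which uses only textbook valuation theory.
One polynomial expansion and a comparison of degrees take the place of
henselizations and approximation types. The same method gives their bound for
elements of bounded degree, in a sharper form and without ramification fields.
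\end{abstract}
\maketitle

\section{Introduction}
We write $vK$ and $Kv$ for the value group and the residue field of a valued
field $(K,v)$. Throughout, $K$ has characteristic $p>0$, and an extension of $v$
to the algebraic closure $\tilde K$ is fixed. Its value group
$\Gamma=v\tilde K$ is the divisible hull of $vK$.

An extension $(L|K,v)$ is \textbf{immediate} if $vL=vK$ and $Lv=Kv$. Defect
extensions of prime degree are of this kind, so value groups and residue fields
cannot tell them apart. One looks instead at how closely their elements can be
approximated from $K$. For $a\in\tilde K\setminus K$, set
\[
v(a-K)\>=\>\{v(a-c)\mid c\in K\}\>.
\]
The \textbf{distance} $\dist(a,K)$ is the smallest initial segment of $\Gamma$
containing this set; we identify a cut with its lower cut set. Two distances are
\textbf{equal modulo} a subgroup of $\Gamma$ if one is a translate of the other
by an element of that subgroup.

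In response to a question of Piltant, Blaszczok and Kuhlmann proved the
following \cite[Theorem~1]{BK}.

\begin{theorem}\label{main}
Let $K$ be a function field of transcendence degree $n$ over a perfect field
$K_0$, and $v$ a valuation of $K$ which is trivial on $K_0$. Then, modulo $vK$,
at most $2n$ distances occur in all Artin--Schreier defect extensions of $(K,v)$
together.
\end{theorem}

They deduce it from a bound for more general fields of finite rank
\cite[Theorem~23]{BK}. We prove that bound, under the same hypotheses, as
Theorem~\ref{r+m}.

The main difficulty is to control all elements of an extension of degree $p$
over a field that need not be henselian. In \cite{BK} this is done by passing to
the henselization, showing that distances do not change by the approximation
theorem of \cite{Ku2}, and then applying the theory of approximation types and
relative approximation degrees of \cite{KV}. Further results are imported from
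\cite{B} and \cite{Ku1}. Later treatments of the prime degree case also pass to
the henselization \cite[Lemma~2.3]{CKR}, or assume a henselian base field and
use Okutsu sequences \cite[Lemma~2.2]{N}.

Here we stay over the given field. We expand polynomials around the generator,
rather than around its approximations, so that the coefficients do not vary. The
statement in degree $p$ then comes down to the fact that $p$ has no divisor
strictly between $1$ and $p$ (Proposition~\ref{degp}). The rest of the proof
consists in asking where an ultrametric ball first meets a tower of fields.

Several ideas are borrowed. Counting along a maximal immediate subextension of
$K^{1/p}|K$ is the plan of \cite{BK}. The two cases in the proof of
Theorem~\ref{r+m} correspond to Kuhlmann's dependent and independent defect
\cite[Section~4]{Ku1}. Comparing linear functions of different slopes goes back
to Kaplansky \cite[Lemma~4]{Ka}, and expanding in powers of an unstable
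polynomial of least degree is a standard device in the theory of key polynomials
\cite{M,V}. We prove what we need of these, and assume no result from the papers
named so far.

Section~\ref{sectbd} is not needed for Theorem~\ref{main}. There we recover the
bound of \cite[Theorem~24]{BK} for elements of bounded degree. For the fields of
Theorem~\ref{main}, we show that the number of distances in question is finite
even modulo $vK$, which was left open in \cite{BK}.

\section{Preliminaries}
The general valuation theory that we use can be found in \cite{EP,ZS}.

\subsection{Defect}
Following \cite{BK}, we call $(L|K,v)$ a \textbf{uv--extension} if $v$ has only
one extension from $K$ to $L$. Purely inseparable extensions have this property.
An element of a uv--extension has the same value as all of its conjugates over
$K$.

For a finite normal extension $L|K$ we have $[L:K]=defg$. Here $e=(vL:vK)$,
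$f=[Lv:Kv]$, $g$ is the number of extensions of the valuation, and the
\textbf{defect} $d=d(L|K,v)$ is a power of $p$ by the Lemma of Ostrowski. If
$d>1$, we speak of a \textbf{defect extension}. Thus a normal defect extension
of prime degree is an immediate uv--extension of degree $p$. It has a generator
$a$ with $a^p\in K$ or $a^p-a\in K$; in the second case it is an
\textbf{Artin--Schreier defect extension}.

\subsection{Weakly immediate elements}
An element $a\in\tilde K$ is \textbf{weakly immediate over $K$} if $v(a-K)$ has
no largest element. An extension $(L|K,v)$ is immediate exactly when for each
$b\in L^\times$ there is $c\in K$ with $v(b-c)>vb$. Hence it is immediate if and
only if all elements of $L\setminus K$ are weakly immediate over $K$.

For $a$ weakly immediate over $K$, we consider the ball
\[
B(a)\>=\>\{b\in\tilde K\mid v(a-b)>v(a-c)\mbox{ for all }c\in K\}\>.
\]
It contains $a$ and does not meet $K$. Note that $b\notin B(a)$ means
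$v(a-b)\in\dist(a,K)$. The next lemma is a variant of \cite[Lemma~6]{BK}, which
comes from \cite{B}.

\begin{lemma}\label{ball}
Take $a$ weakly immediate over $K$ and a field $K\subseteq E\subseteq\tilde K$
which does not meet $B(a)$. Then every $b\in B(a)$ is weakly immediate over $E$,
and $\dist(b,E)=\dist(a,K)$.
\end{lemma}
\begin{proof}
For each $x\in E$ there is $c\in K$ with $v(a-x)\leq v(a-c)<v(a-b)$. So
$v(b-E)=v(a-E)$, and $v(a-K)$ is a cofinal subset of this set.
\end{proof}

\subsection{Convex subgroups}
The \textbf{rank} of $(K,v)$ counts the proper convex subgroups of $vK$, or
equivalently, of $\Gamma$. For such a subgroup $H$ of $\Gamma$, let $H^-$ be the
set of negative elements of $\Gamma$ outside $H$. The following is well known
(cf.\ \cite[Lemma~2.14]{Ku1}).

\begin{lemma}\label{cut}
Take a nonempty initial segment $\Delta$ of $\Gamma$ consisting of negative
elements. If $\lambda\Delta\subseteq\Delta$ for some rational number
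$0\leq\lambda<1$, then $\Delta=H^-$ for a proper convex subgroup $H$ of
$\Gamma$.
\end{lemma}
\begin{proof}
Some power of $\lambda$ is at most $\frac12$, so $\frac12\Delta\subseteq\Delta$.
Hence the symmetric convex set
$H=\{\gamma\in\Gamma\mid -|\gamma|\notin\Delta\}$, which contains $0$, is closed
under doubling. It is therefore a subgroup. By its definition $\Delta=H^-$, and
$H\ne\Gamma$ as $\Delta\neq\emptyset$.
\end{proof}

\section{Distances in extensions of degree $p$ and in their towers}
The following proposition contains what is needed of
\cite[Lemma~11 and Corollary~17]{BK}.

\begin{proposition}\label{degp}
Take a uv--extension $(K(a)|K,v)$ of degree $p$, where $a$ is weakly immediate
over $K$. Then the extension is immediate, and
\[
\dist(f(a),K)\>=\>vf'(a)+\dist(a,K)
\]
for each nonconstant $f\in K[X]$ of degree $<p$. In particular, all elements of
$K(a)\setminus K$ have the same distance modulo $vK$.
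\end{proposition}
\begin{proof}
For $c\in K$, write $\gamma_c=v(a-c)$. We say that a statement holds
\emph{eventually} if for some $c_0\in K$ it holds for all $c\in K$ with
$\gamma_c\geq\gamma_{c_0}$. A polynomial $f\in\tilde K[X]$ has \emph{slope}
$s\in\mathbb Z$ if for some $\beta\in\Gamma$, eventually
$vf(c)=\beta+s\gamma_c$. Slopes add under multiplication.

As there is no largest $\gamma_c$, each $\delta\in\Gamma$ satisfies either
$\gamma_c<\delta$ for all $c$, or $\gamma_c>\delta$ eventually. So of two
functions $\beta+s\gamma_c$ and $\beta'+s'\gamma_c$ with $s\ne s'$, one is
eventually strictly below the other. Thus slopes are unique, and:
\begin{itemize}
\item[$(*)$] in a finite sum of polynomials of pairwise distinct slopes, one
fixed summand eventually has smaller value than all the others, and so it
determines the value and the slope of the sum.
\end{itemize}
Apply this to the nonzero terms of the expansion $f=\sum b_i(X-a)^i$. We find
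that every $f\neq0$ has a slope $s(f)$, that $0\leq s(f)\leq\deg f$, and, since
$b_0=f(a)$, that
\begin{equation}\label{stable}
s(f)=0\quad\Longrightarrow\quad v(f(a)-f(c))>vf(a)\ \mbox{ eventually.}
\end{equation}
The minimal polynomial $F$ of $a$ over $K$ has slope $p$, because $F(c)$ is a
product of $p$ conjugates of $c-a$.

\smallskip
We claim that \emph{every nonzero $f\in K[X]$ of degree $<p$ has slope $0$.} Let
$f$ be a counterexample of least degree. Then $\deg f>1$, since for $d\in K$ we
have $v(c-d)=v(a-d)$ eventually. Write
\[
F\>=\sum_{0\leq j\leq p/\deg f}r_jf^j\qquad\mbox{with }r_j\in K[X],\
\deg r_j<\deg f\>.
\]
By minimality the nonzero $r_j$ have slope $0$, so the nonzero summands have the
pairwise distinct slopes $j\,s(f)$. By $(*)$, one of the indices $j$ satisfies
\[
p\>=\>s(F)\>=\>j\,s(f)\>\leq\>j\deg f\>\leq\>p\>.
\]
So $\deg f$ divides $p$, although $1<\deg f<p$. This proves the claim.

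\smallskip
Now take a nonconstant $f\in K[X]$ of degree $<p$. Corresponding terms of
\[
f(c)-f(a)=\sum_{0<i<p}b_i(c-a)^i\quad\mbox{ and }\quad
(c-a)f'(c)=\sum_{0<i<p}i\,b_i(c-a)^i
\]
have the same value. By $(*)$, and by (\ref{stable}) applied to $f'$, eventually
\begin{equation}\label{linear}
v(f(a)-f(c))\>=\>vf'(c)+\gamma_c\>=\>vf'(a)+\gamma_c\>.
\end{equation}
For each $d\in K$, (\ref{stable}) applied to $f-d$ shows that these values
eventually exceed $v(f(a)-d)$. Since $f(c)\in K$, it follows that $f(a)$ is
weakly immediate over $K$ and that the values (\ref{linear}) are cofinal in
$v(f(a)-K)$. This gives the formula for the distance. Every element of
$K(a)\setminus K$ is such an $f(a)$, so the extension is immediate. In
particular, $vf'(a)\in vK$.
\end{proof}

\begin{corollary}\label{tower}
Take a tower $K=L_0\subset\ldots\subset L_t=L$ of purely inseparable extensions
of degree $p$, of which $m$ are immediate. Then the weakly immediate elements
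$a$ for which $B(a)$ meets $L$ have at most $m$ distances $\dist(a,K)$ modulo
$vL$.
\end{corollary}
\begin{proof}
Let $L_j$ be the first field that meets $B(a)$, so $j\geq1$, and pick
$b\in L_j\cap B(a)$. By Lemma~\ref{ball}, $b$ is weakly immediate over $L_{j-1}$
and $\dist(a,K)=\dist(b,L_{j-1})$. By Proposition~\ref{degp}, $L_j|L_{j-1}$ is
one of the $m$ immediate steps, and modulo $vL_{j-1}$ this distance depends only
on $j$.
\end{proof}

\section{The number of distances in all normal defect extensions of prime
degree}

\begin{theorem}\label{r+m}
Assume that $(K,v)$ has finite rank $r$ and that some maximal immediate
subextension $K'|K$ of $K^{1/p}|K$ has finite degree $p^m$. Then, modulo $vK$,
at most $r+m$ distances occur in all normal defect extensions of $(K,v)$ of
prime degree together, and in particular in its Artin--Schreier defect
extensions. If $[K:K^p]=p^k$, then there are at most $r+k$.
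\end{theorem}
\begin{proof}
By Proposition~\ref{degp} it suffices to consider one generator $a$ of each
extension. We choose it with $a^p\in K$ or $a^p-a\in K$.

\smallskip
Suppose first that $B(a)$ contains some $\eta\in K^{1/p}$. Then $B(a)$ meets
$K'$. Indeed, otherwise $\eta$ would be weakly immediate over $K'$ by
Lemma~\ref{ball}, and $K'(\eta)|K'$ would be a proper immediate extension by
Proposition~\ref{degp}, against the choice of $K'$. By Corollary~\ref{tower},
this case yields at most $m$ distances modulo $vK'=vK$.

\smallskip
Suppose now that $B(a)$ does not meet $K^{1/p}$. Then $a\notin K^{1/p}$, so
$a^p-a\in K$. For $c\in K$, the conjugates $a-c$ and $a+1-c$ have the same
value, whence $v(a-c)\leq v1=0$. As $v(a-K)$ has no largest element,
$\dist(a,K)$ consists of negative elements. Further,
$\eta=(a^p-a+c)^{1/p}\in K^{1/p}$ lies outside $B(a)$ and satisfies
$(a-\eta)^p=a-c$. Therefore,
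\[
\tfrac1p\,v(a-c)\>=\>v(a-\eta)\>\in\>\dist(a,K)\>.
\]
By Lemma~\ref{cut} with $\lambda=1/p$, $\dist(a,K)$ is one of the $r$ cuts
$H^-$.

\smallskip
The last assertion holds because $[K':K]\leq[K^{1/p}:K]=[K:K^p]$.
\end{proof}

In the situation of Theorem~\ref{main} we have $[K:K^p]=p^n$, since $K_0$ is
perfect. Elements with rationally independent values are algebraically
independent over the trivially valued field $K_0$, so
$r\leq\dim_{\mathbb Q}\Gamma\leq n$. Hence Theorem~\ref{main} follows from
Theorem~\ref{r+m}.

\section{The number of distances of elements of bounded degree}\label{sectbd}
The case distinction of the last proof works in every degree. The element $\eta$
is now built from a coefficient of the minimal polynomial, an idea that goes
back to Ax \cite{Ax}.

\begin{lemma}\label{dich}
Take a uv--extension $(K(a)|K,v)$ of degree $N$, where $a$ is weakly immediate
over $K$. Let $a_1,\ldots,a_N$ be the roots of the minimal polynomial of $a$,
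listed with multiplicity, and $q$ the largest power of $p$ dividing $N$. If
$B(a)$ does not meet $K^{1/q}$, then $\delta=\min_jv(a-a_j)$ lies in $\Gamma$,
and $\dist(a,K)=\delta+H^-$ for a proper convex subgroup $H$ of $\Gamma$.
\end{lemma}
\begin{proof}
As $a\notin K^{1/q}$, the element $a$ is not purely inseparable over $K$, so
$\delta\ne\infty$. For $c\in K$, all $a_j-c$ have the value $\gamma_c=v(a-c)$,
whence $\gamma_c\leq\delta$. Since there is no largest $\gamma_c$, the set
$\Delta=\dist(a,K)-\delta$ consists of negative elements.

Let $\sigma\in K$ be the $q$-th elementary symmetric function of
$a_1-c,\ldots,a_N-c$. It is a sum of $u=\binom Nq$ products, each of which
differs from $(a-c)^q$ by an element of value at least $(q-1)\gamma_c+\delta$.
Moreover, $u\equiv N/q\not\equiv0\pmod p$. So
$\eta=c+(\sigma/u)^{1/q}\in K^{1/q}$ satisfies
\[
q\,v(a-\eta)\>=\>v\bigl((a-c)^q-\sigma/u\bigr)\>\geq\>(q-1)\gamma_c+\delta\>.
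\]
As $\eta\notin B(a)$, we obtain
$(1-\frac1q)(\gamma_c-\delta)\leq v(a-\eta)-\delta\in\Delta$. Now apply
Lemma~\ref{cut} with $\lambda=1-\frac1q$.
\end{proof}

\begin{theorem}\label{bounded}
Assume that $(K,v)$ has finite rank $r$, that $K^{1/p}|K$ is finite, and that
$d(K^{1/p}|K,v)=p^m$. Take $i\geq1$ and set $M=(p^i)!$. Then the weakly
immediate elements which generate uv--extensions of $K$ of degree at most $p^i$
have at most $r+im$ distances modulo $\frac1MvK$, and hence also modulo
$\Gamma$.
\end{theorem}
\begin{proof}
Write $K^{1/p}|K$ as a tower of extensions of degree $p$. The defect is
multiplicative, so exactly $m$ steps are immediate. Taking $p$-th roots of this
tower repeatedly, we obtain a tower from $K$ to $L=K^{1/p^i}$ with $im$
immediate steps. By Corollary~\ref{tower}, the elements $a$ for which $B(a)$
meets $L$ have at most $im$ distances modulo $vL=p^{-i}vK\subseteq\frac1MvK$.

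For the remaining elements, Lemma~\ref{dich} gives $\dist(a,K)=\delta+H^-$,
where $\delta$ is a value of the normal hull of $K(a)|K$. The ramification index
of this hull divides its degree, which divides $M$. So $\delta\in\frac1MvK$, and
we get at most $r$ further distances.
\end{proof}

Modulo $vK$, the number of these distances is therefore at most
$(r+im)\,(vK:MvK)$. For the fields of Theorem~\ref{main}, the group $vK$ is
torsion free of rational rank at most $n$, so this number is at most
$(i+1)\,n\,M^n$.

\end{document}
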